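\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Open question}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Slabs in the hypercube]{An Elementary Proof of the Optimality of Slabs
in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, in every dimension, a subset of $(0,1)^d$ whose
volume is within $\frac1{36}$ of $\frac12$ has relative perimeter at least $1$,
with equality only for coordinate slabs. The argument tensorizes one inequality
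for functions of one variable, which in turn comes from the area of a spherical
cap. The same method recovers Glaudo's dimension-free gap between the
isoperimetric profile of the hypercube and the Gaussian one.
\end{abstract}

\maketitle

\section{Introduction}

Write $Q_d\coloneqq(0,1)^d$ and let $\Per(E,Q_d)$ be the perimeter of a set $E$
inside $Q_d$, so that the part of the boundary lying on the faces is not
counted. We are concerned with lower bounds for the isoperimetric profile
\begin{equation*}
  I_{Q_d}(\lambda)\coloneqq\inf\{\Per(E,Q_d):\,E\subseteq Q_d,\ |E|=\lambda\},
  \qquad 0\le\lambda\le1 .
\end{equation*}
The \emph{slabs} $\{x_i<\lambda\}$ and $\{x_i>1-\lambda\}$ show that
$I_{Q_d}\le1$.

\subsection{Slabs and the relative isoperimetric problem}
Hadwiger~\cite{Had72} showed that slabs are optimal at volume $\frac12$. Brezis
and Bruckstein, who computed the profile of the square, asked whether they
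remain optimal at nearby volumes in every dimension (\cite[Remark~2]{BB21},
\cite[Open Problem~10.1]{Bre23}). For $d=3$ the whole profile has recently been
determined~\cite{DLL26,Ope26}.

For general $d$ we know of three proofs that the answer is positive.
Glaudo~\cite[Theorem~1.1]{Gla23} takes a limit of minimizers and applies the
regularity theorems of Allard~\cite{All72} and Edelen--Li~\cite{EL22}. The
statement also follows, by reflection, from earlier work of Acerbi, Fusco and
Morini on the torus~\cite[Theorem~5.3]{AFM13}, based on second variation and
regularity theory. Both arguments give a non-explicit interval of volumes that
depends on $d$. Yu~\cite{Yu26} recently obtained the interval
$|\lambda-\frac12|\le\frac9{625}$ in all dimensions, answering
\cite[Open question~1.1]{Gla23}. That proof uses Gaussian stability estimates to
place competitors near a slab, and semigroup estimates to show that slabs are
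locally optimal.

Our purpose is to give an elementary proof. It also yields an interval almost
twice as long as Yu's.

\begin{theorem}\label{thm:half}
Let $d\ge1$ and let $E\subseteq Q_d$ be a set of finite perimeter with
$\bigl||E|-\frac12\bigr|\le\frac1{36}$. Then $\Per(E,Q_d)\ge1$. Equality holds
exactly when, up to a null set, $E$ is $\{x\in Q_d:x_i<|E|\}$ or
$\{x\in Q_d:x_i>1-|E|\}$ for some $i$. In particular $I_{Q_d}=1$ on
$[\frac{17}{36},\frac{19}{36}]$.
\end{theorem}

At arbitrary volumes, Barthe and Maurey~\cite{BM00} proved
$I_{Q_d}\ge\sqrt{2\pi}\,I_\gamma$, where $I_\gamma$ is the Gaussian profile (see
Section~\ref{sec:gap}). The second result of~\cite{Gla23} says that this bound
does not become sharp as $d\to\infty$. It was derived there from the
dimension-free stability of the Gaussian isoperimetric inequality~\cite{BBJ17}.
We reprove it without any stability theorem.

\begin{theorem}[{\cite[Theorem~1.2]{Gla23}}]\label{thm:gap}
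The profiles $I_{Q_d}$ are nonincreasing in $d$. Their limit $I_{Q_\infty}$ is
concave, and $I_{Q_\infty}(\lambda)>\sqrt{2\pi}\,I_\gamma(\lambda)$ whenever
$0<\lambda<1$ and $\lambda\ne\frac12$.
\end{theorem}

Unlike the original proof, our proof of Theorem~\ref{thm:gap} does not estimate
the size of the gap.

\subsection{Open questions}
The constant $\frac1{36}$ was chosen to keep the computations short. The value
conjectured in~\cite{Yu26} is $\frac12-\frac1\pi$, which is the sharp one for
$d=2,3$. It is natural to ask how far the present method can go.

\begin{question}
What is the longest interval on which a function that is admissible in the sense
of Section~\ref{sec:tensor} can be equal to $1$?
\end{question}

\subsection{Methods and organization of the paper}
If a function $J$ vanishes at $0$ and $1$ and satisfies
\begin{equation}\label{eq:bobkov}
  J\Bigl(\int_0^1f\Bigr)\le\cL_J(f)\coloneqq
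  \int_0^1\sqrt{J(f)^2+(f')^2}\,dt
  \qquad\text{for all }f\in C^1([0,1];[0,1]),
\end{equation}
then $I_{Q_d}\ge J$ for every $d$. This tensorization principle is
Bobkov's~\cite{Bob97}, and we recall its proof in Section~\ref{sec:prelim}. The
choice $J=\sqrt{2\pi}I_\gamma$ gives the Barthe--Maurey bound. On the discrete
cube, functions defined piecewise have been used in a similar way, for instance
in~\cite{DIR24}.

Our main point is that \eqref{eq:bobkov} holds for a parabola with a \emph{flat
top}. In Section~\ref{sec:oned} we bound $\cL_J(f)$ from below in terms of the
chord of $J$ over the range of $f$, and we estimate the resulting integral by
comparison with a spherical cap. The functional $\cL_J$ was studied in depth by
E.~Milman~\cite{Mil24}. The same chord appears in his formula for its extremals,
and Lemma~\ref{lem:chord} can be read as a calibration associated with that
formula.

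Theorem~\ref{thm:half} follows in Section~\ref{sec:half}. Its proof needs no
existence or regularity of minimizers, no compactness and no Gaussian
inequality. The only outside facts used are textbook properties of $BV$
functions.

In Section~\ref{sec:gap} we prove Theorem~\ref{thm:gap} by showing that
\eqref{eq:bobkov} survives when a small bump is added to $\sqrt{2\pi}I_\gamma$.
There we use, in dimension one, Glaudo's idea of keeping the loss in the
transport from Gauss space to the cube. We also use the margin $2\pi<\pi^2$
between the Gaussian and Poincar\'e constants, which plays a similar role
in~\cite{Yu26}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $x=(x',t)\in Q_{d-1}\times(0,1)$, and $\nabla'$ is the gradient in
$x'$. For $d=1$, the cube $Q_0$ is a point of mass one and $\nabla'=0$. By
Minkowski's inequality we mean
$\int\sqrt{p^2+q^2}\ge\sqrt{(\int p)^2+(\int q)^2}$.

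\subsection{Perimeter and smooth approximation}\label{sec:approx}
The perimeter is the total variation $\Per(E,Q_d)\coloneqq\|D\one_E\|(Q_d)$; see
\cite[Chapter~3]{AFP00} for the standard facts used here. Given $E\subseteq Q_d$
of finite perimeter, extend $\one_E$ to a function on $\R^d$ that is even and
$2$-periodic in each variable. This creates no variation on the reflecting
hyperplanes, because the traces from the two sides agree. Convolve the extension
with $\rho_n(x_1)\cdots\rho_n(x_d)$, where $\rho_n$ are even mollifiers on $\R$.
We obtain smooth functions $0\le u_n\le1$ with
\begin{equation*}
  u_n\to\one_E\ \text{ in }L^1(Q_d),\qquad \int_{Q_d}u_n=|E|,\qquad
  \int_{Q_d}|\nabla u_n|\le\Per(E,Q_d).
\end{equation*}
If $J\ge0$ is continuous and $J(0)=J(1)=0$, then $\int_{Q_d}J(u_n)\to0$, and
hence
\begin{equation}\label{eq:approx}
  \limsup_{n\to\infty}\int_{Q_d}\sqrt{J(u_n)^2+|\nabla u_n|^2}\le\Per(E,Q_d).
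\end{equation}

\subsection{Tensorization}\label{sec:tensor}
Call a continuous function $J:[0,1]\to[0,\infty)$ \emph{admissible} if
$J(0)=J(1)=0$ and \eqref{eq:bobkov} holds.

\begin{lemma}[Bobkov]\label{lem:tensor}
Let $J$ be admissible, let $u\in C^1([0,1]^d;[0,1])$, and set
$f(t)\coloneqq\int_{Q_{d-1}}u(x',t)\,dx'$. Then
\begin{gather}
  \int_{Q_{d-1}}\sqrt{J(u)^2+|\nabla'u|^2}\,dx'\ge J(f(t))
  \quad\text{for every }t,\label{eq:slice}\\
  \int_{Q_d}\sqrt{J(u)^2+|\nabla u|^2}\ge\cL_J(f)
  \ge J\Bigl(\int_{Q_d}u\Bigr).\label{eq:tensor}
\end{gather}
Consequently $\Per(E,Q_d)\ge J(|E|)$ for every $E\subseteq Q_d$ of finite
perimeter.
\end{lemma}

\begin{proof}
We use induction on $d$. Inequality \eqref{eq:slice} is an identity for $d=1$,
and for $d\ge2$ it follows from \eqref{eq:tensor} in dimension $d-1$. Combining
it with Minkowski's inequality and $\int|\partial_tu|\,dx'\ge|f'(t)|$ gives
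\begin{equation*}
  \int_{Q_{d-1}}\sqrt{J(u)^2+|\nabla'u|^2+(\partial_tu)^2}\,dx'
  \ge\sqrt{J(f(t))^2+f'(t)^2}.
\end{equation*}
Integrating in $t$ and using \eqref{eq:bobkov} proves \eqref{eq:tensor}. For the
last claim, apply \eqref{eq:tensor} to $u_n$ and use \eqref{eq:approx}.
\end{proof}

\section{A one-dimensional inequality}\label{sec:oned}

Suppose that $J$ is continuous and concave on $[a,b]\subseteq[0,1]$ and positive
on $(a,b)$, where $a<b$. The \emph{chord} of $J$ over $[a,b]$ is the affine
function $\ell$ that agrees with $J$ at $a$ and $b$. It satisfies $0\le\ell\le J$
on $[a,b]$. We set
\begin{equation*}
  \sigma\coloneqq\sqrt{1-\ell^2/J^2}\ \text{ on }(a,b),
  \qquad\sigma(a)=\sigma(b)\coloneqq0 .
\end{equation*}

\begin{lemma}\label{lem:chord}
Every $f\in C^1([0,1];[a,b])$ satisfies
\begin{equation*}
  \cL_J(f)\ge\ell\Bigl(\int_0^1f\Bigr)+\int_{\min f}^{\max f}\sigma(y)\,dy .
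\end{equation*}
\end{lemma}

\begin{proof}
Where $a<f<b$, the Cauchy--Schwarz inequality with the unit vector
$(\ell/J,\sigma)$ gives
\begin{equation*}
  \sqrt{J(f)^2+(f')^2}\ge\ell(f)+\sigma(f)\,|f'| ,
\end{equation*}
and where $f\in\{a,b\}$ this is trivial. Now integrate. The first term gives
$\ell(\int f)$ because $\ell$ is affine. In the second, change variables $y=f(t)$
between a minimum point and a maximum point of $f$.
\end{proof}

So $J$ is admissible as soon as $\int_a^b\sigma$ is at least the height
$\max(J-\ell)$ for every chord. The model is $J(y)=\sin\pi y$, for which
$\cL_J(f)$ is the length of a curve on a round sphere, and for which a horizontal
chord over an interval of length $r$ has height $1-\cos\frac{\pi r}2$. There is
enough room to flatten the top without exceeding these heights. Let
$\eps\coloneqq\frac1{36}$ and
\begin{equation*}
  J_*(y)\coloneqq1-\Bigl(\frac{(|y-\frac12|-\eps)_+}{\frac12-\eps}\Bigr)^2,
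  \qquad0\le y\le1 .
\end{equation*}
This function is concave and $C^{1,1}$. It vanishes at $0$ and $1$, satisfies
$0<J_*\le1$ in between, and equals $1$ on $[\frac12-\eps,\frac12+\eps]$.

\begin{lemma}\label{lem:height}
Let $\ell$ be the chord of $J_*$ over $[a,b]\subseteq[0,1]$ and let
$r\coloneqq b-a>0$. Then $J_*-\ell\le1-\cos\frac{\pi r}2$ on $[a,b]$, and the
inequality is strict if $r<1$.
\end{lemma}

\begin{proof}
Suppose first that $r\le\frac23$. Since $-J_*''\le2(\frac{36}{17})^2$, we have
\begin{equation*}
  J_*(y)-\ell(y)\le\bigl(\tfrac{36}{17}\bigr)^2(y-a)(b-y)
  \le\bigl(\tfrac{18}{17}\bigr)^2r^2<\tfrac98r^2
  \le2\sin^2\tfrac{\pi r}4=1-\cos\tfrac{\pi r}2,
\end{equation*}
where we used $\sin\theta\ge\frac3\pi\theta$ on $[0,\frac\pi6]$.

Suppose now that $r\ge\frac23$. Put $z\coloneqq y-\frac12$,
$w\coloneqq(|z|-\eps)_+$ and $m\coloneqq\frac{a+b-1}2$, so that
$|m|\le\frac{1-r}2$. We have $4w^2\le1-J_*\le4z^2$ on $[0,1]$. By the upper
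bound, $1-\ell$ lies below the chord of $4z^2$ over the same interval, which is
$r^2-4m^2+8mz$. Therefore
\begin{align*}
  J_*-\ell&\le r^2-4m^2+8|m|(w+\eps)-4w^2\\
  &=r^2+8\eps|m|-4(|m|-w)^2\le r^2+\tfrac19(1-r).
\end{align*}
The function $1-\cos\frac{\pi r}2-r^2-\frac19(1-r)$ is concave on $[\frac23,1]$,
where its second derivative is at most $\frac{\pi^2}8-2$. It equals $\frac1{54}$
at $r=\frac23$ and $0$ at $r=1$, so it is positive on $[\frac23,1)$.
\end{proof}

\begin{proposition}\label{prop:cap}
Let $\ell$ and $\sigma$ be associated with $J_*$ and $[a,b]\subseteq[0,1]$. Let
$\lambda\in[a,b]$ and $h\coloneqq J_*(\lambda)-\ell(\lambda)$. Then
\begin{equation*}
  \int_a^b\sigma(y)\,dy\ge h,
\end{equation*}
and the inequality is strict if $h>0$ and $b-a<1$.
\end{proposition}

\begin{proof}
We may assume $0<h\le1$. Fix $0<\tau<\tau_0\coloneqq\sqrt{1-(1-h)^2}$ and put
$c\coloneqq\sqrt{1-\tau^2}$, so that $1-h<c<1$. On $(a,b)$, the condition
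$\sigma>\tau$ means $J_*-\ell/c>0$. The function $J_*-\ell/c$ is concave and is
nonpositive at $a$ and $b$. Since $J_*\le1$, its value at $\lambda$ is
\begin{equation*}
  \frac{h-(1-c)J_*(\lambda)}c\ge1-\frac{1-h}c>0 .
\end{equation*}
Hence $\{\sigma>\tau\}$ is an interval containing $\lambda$, and $\ell/c$ is the
chord of $J_*$ over its closure. If $r(\tau)$ denotes its length,
Lemma~\ref{lem:height} gives $1-\frac{1-h}c\le1-\cos\frac{\pi r(\tau)}2$. That is,
\begin{equation*}
  r(\tau)\ge\frac2\pi\arccos\frac{1-h}{\sqrt{1-\tau^2}},
\end{equation*}
with strict inequality if $b-a<1$. By the layer cake formula,
\begin{equation*}
  \int_a^b\sigma\ge\int_0^{\tau_0}r(\tau)\,d\tau
  \ge\frac2\pi\int_0^{\tau_0}\arccos\frac{1-h}{\sqrt{1-\tau^2}}\,d\tau ,
\end{equation*}
and the second inequality is strict if $b-a<1$.

To evaluate the last integral, parametrize the unit sphere by
\begin{equation*}
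  X=\bigl(\sqrt{1-\tau^2}\cos\phi,\ \sqrt{1-\tau^2}\sin\phi,\ \tau\bigr).
\end{equation*}
The area element is $d\phi\,d\tau$, so the integral is the area of the quarter of
the cap $\{X_1>1-h\}$ in which $X_2,X_3>0$. By Archimedes' formula the cap has
area $2\pi h$, and so the integral equals $\frac\pi2h$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:half}}{Theorem 1.1}}
\label{sec:half}

The inequality is now immediate. For the equality case we show that the sections
of $E$ in some direction pass from empty to full, which uses up all the available
perimeter.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
The function $J_*$ is admissible. Indeed, \eqref{eq:bobkov} is trivial for
constant $f$. Otherwise it follows from Lemma~\ref{lem:chord} and
Proposition~\ref{prop:cap}, with $[a,b]$ the range of $f$ and $\lambda=\int f$.
Lemma~\ref{lem:tensor} then gives $\Per(E,Q_d)\ge J_*(|E|)=1$.

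Slabs have perimeter $1$. Conversely, assume $\Per(E,Q_d)=1$ and let
$\lambda\coloneqq|E|$. As $\one_E$ is not constant, we may permute the
coordinates so that $\partial_t\one_E\ne0$ as a distribution on $Q_d$. Take $u_n$
as in Section~\ref{sec:approx} and define
\begin{equation*}
  R_n\coloneqq\int_{Q_d}\sqrt{J_*(u_n)^2+|\nabla'u_n|^2},\qquad
  S_n\coloneqq\int_{Q_d}|\partial_tu_n| .
\end{equation*}
Minkowski's inequality and \eqref{eq:approx} give
\begin{equation}\label{eq:RS}
  R_n^2+S_n^2\le1+o(1).
\end{equation}
Since $\partial_t\one_E\ne0$, we have $\liminf S_n>0$. Thus $R_n<1$ for large $n$.

Let $a$ and $b$ be the essential infimum and supremum of
$v(t)\coloneqq\int_{Q_{d-1}}\one_E(x',t)\,dx'$. The function
$f_n(t)\coloneqq\int_{Q_{d-1}}u_n(x',t)\,dx'$ is the convolution of $\rho_n$ with
the even $2$-periodic extension of $v$. So it takes values in $[a,b]$ and has
mean $\lambda$, while $\min f_n\to a$ and $\max f_n\to b$. By \eqref{eq:slice},
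for large $n$ we have
\begin{equation*}
  \int_0^1J_*(f_n)\le R_n<1=J_*(\lambda).
\end{equation*}
This forces $a<b$. Since the chord $\ell$ of $J_*$ over $[a,b]$ lies below $J_*$,
it also gives $\ell(\lambda)=\int\ell(f_n)<1$, that is,
$h\coloneqq J_*(\lambda)-\ell(\lambda)>0$. On the other hand, \eqref{eq:approx},
\eqref{eq:tensor} and Lemma~\ref{lem:chord} yield
\begin{equation*}
  1\ge\limsup_{n\to\infty}\cL_{J_*}(f_n)\ge\ell(\lambda)+\int_a^b\sigma ,
\end{equation*}
so $\int_a^b\sigma\le h$. By Proposition~\ref{prop:cap} we must have $b-a=1$.

It follows that $S_n\ge\int_0^1|f_n'|\ge\max f_n-\min f_n\to1$, and then
$R_n\to0$ by \eqref{eq:RS}. Hence $\nabla'\one_E=0$, so $E=Q_{d-1}\times F$ up to
a null set, where $F$ has perimeter $1$ in $(0,1)$. The function $\one_F$ has
exactly one jump, and therefore $E$ is a slab.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:gap}}{Theorem 1.2}}
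\label{sec:gap}

Let $\gamma$ be the standard Gaussian measure on $\R$, with density $\varphi$ and
distribution function $\Phi$. Put $I_\gamma\coloneqq\varphi\circ\Phi^{-1}$ and
$G\coloneqq\sqrt{2\pi}\,I_\gamma$. The function $G$ is symmetric about $\frac12$,
vanishes at $0$ and $1$, and satisfies $GG''=-2\pi$ on $(0,1)$. Moreover
$G(\frac12)=1$ and $G<1$ elsewhere.

Bobkov's inequality~\cite{Bob97} in dimension one states that
\begin{equation*}
  I_\gamma\Bigl(\int F\,d\gamma\Bigr)
  \le\int\sqrt{I_\gamma(F)^2+(F')^2}\,d\gamma
\end{equation*}
for every Lipschitz $F:\R\to[0,1]$. For $F=f\circ\Phi$, with
$f\in C^1([0,1];[0,1])$, it reads
$G(\int f)\le\int_0^1\sqrt{G(f)^2+G(t)^2(f')^2}\,dt$. By Minkowski's inequality
we deduce
\begin{equation}\label{eq:loss}
  \cL_G(f)^2\ge G\Bigl(\int_0^1f\Bigr)^2
  +\Bigl(\int_0^1\sqrt{1-G(t)^2}\,|f'(t)|\,dt\Bigr)^2 .
\end{equation}
In particular $G$ is admissible. We first show that, away from mean $\frac12$,
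only almost constant functions come close to equality in \eqref{eq:bobkov} for
$G$.

\begin{lemma}\label{lem:rigid}
Suppose that $f_n\in C^1([0,1];[0,1])$ satisfy $\int f_n\to\lambda\in(0,\frac12)$
and $\limsup\cL_G(f_n)\le G(\lambda)$. Then a subsequence of $(f_n)$ converges
uniformly to $\lambda$.
\end{lemma}

\begin{proof}
Along a subsequence, $f_n(0)\to\alpha$, $f_n(1)\to\beta$ and
$\max f_n-\min f_n\to r$. Replacing $t$ by $1-t$ if needed, we assume
$s\coloneqq\beta-\alpha\ge0$. Note that $s\le r$. By \eqref{eq:loss}, the
variation of $f_n$ on $\{|t-\frac12|\ge\delta\}$ tends to $0$ for each
$\delta>0$. So $f_n\to\alpha$ on $[0,\frac12)$ and $f_n\to\beta$ on
$(\frac12,1]$, which gives $\lambda=\frac{\alpha+\beta}2$ and
$s\le2\lambda<1$. In the inequality
\begin{equation*}
  \cL_G(f_n)\ge\int_{|t-\frac12|\ge\delta}G(f_n)\,dt
  +\int_{|t-\frac12|<\delta}|f_n'|\,dt
\end{equation*}
we let $n\to\infty$ and then $\delta\to0$, obtaining
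\begin{equation}\label{eq:twopoint}
  G(\lambda)\ge\tfrac12\bigl(G(\alpha)+G(\beta)\bigr)+r .
\end{equation}

Suppose $s>0$ and consider $\psi(t)\coloneqq G(\alpha+st)-sG(t)$ on $[0,1]$.
Write $\alpha+st=st+(1-s)\frac\alpha{1-s}$, where $\frac\alpha{1-s}\in[0,1]$. As
$G$ is strictly concave and positive on $(0,1)$, we get $G(\alpha+st)>sG(t)$ for
$0<t<1$. Therefore
\begin{equation*}
  \psi''(t)=2\pi s\Bigl(\frac1{G(t)}-\frac s{G(\alpha+st)}\Bigr)>0 .
\end{equation*}
Thus $G(\lambda)-s=\psi(\frac12)<\frac12(\psi(0)+\psi(1))
=\frac12(G(\alpha)+G(\beta))$, which contradicts \eqref{eq:twopoint}. Hence
$\alpha=\beta=\lambda$, and \eqref{eq:twopoint} gives $r=0$.
\end{proof}

For almost constant functions, Lemma~\ref{lem:chord} leaves room to perturb $G$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Testing with the sets $E\times(0,1)$ shows that $I_{Q_{d+1}}\le I_{Q_d}$. The
isoperimetric profile of a bounded convex domain is
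concave~\cite[Section~6]{Mil09}, and concavity passes to the limit.

By complementation it suffices to prove the strict inequality at a point
$\lambda_0\in(0,\frac12)$. Choose $B\in C_c^\infty((0,\frac12))$ with $B\ge0$ and
$B(\lambda_0)>0$. We claim that $J_n\coloneqq G+\frac1nB$ is admissible for some
$n$. Lemma~\ref{lem:tensor} then gives
$I_{Q_\infty}(\lambda_0)\ge J_n(\lambda_0)>G(\lambda_0)$, as required.

If the claim fails, there are nonconstant functions $f_n$, with means
$\lambda_n$, such that
\begin{equation}\label{eq:fail}
  G(\lambda_n)\le\cL_G(f_n)\le\cL_{J_n}(f_n)<J_n(\lambda_n).
\end{equation}
Then $B(\lambda_n)>0$, so along a subsequence
$\lambda_n\to\lambda\in(0,\frac12)$. By Lemma~\ref{lem:rigid} we may also assume
that the range $[a_n,b_n]$ of $f_n$ shrinks to $\lambda$. Let
$K\coloneqq G(\lambda)$. Uniformly on this range, $J_n\to K$ and
$-J_n''\to2\pi/K$. So for large $n$ the function $J_n$ is concave there, and the
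associated $\ell_n$ and $\sigma_n$ satisfy, uniformly,
\begin{align*}
  J_n-\ell_n&=(1+o(1))\,\frac\pi K\,(y-a_n)(b_n-y),\\
  \sigma_n^2=\frac{(J_n-\ell_n)(J_n+\ell_n)}{J_n^2}
  &=(1+o(1))\,\frac{2\pi}{K^2}\,(y-a_n)(b_n-y).
\end{align*}
Since $\int_a^b\sqrt{(y-a)(b-y)}\,dy=\frac\pi8(b-a)^2$, Lemma~\ref{lem:chord}
gives
\begin{align*}
  \cL_{J_n}(f_n)-J_n(\lambda_n)
  &\ge\int_{a_n}^{b_n}\sigma_n-\max_{[a_n,b_n]}(J_n-\ell_n)\\
  &=\bigl(\pi\sqrt{2\pi}-2\pi+o(1)\bigr)\frac{(b_n-a_n)^2}{8K}.
\end{align*}
This is positive for large $n$, which contradicts \eqref{eq:fail}.
\end{proof}

\end{document}
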